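\documentclass[prl,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Absence of a first-order liquid-liquid transition for a water
monolayer in random hydrophobic nanoconfinement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We derive rigorous bounds for a coarse-grained water monolayer of $\cN$
cells containing fixed, independently placed hydrophobic nanoparticles at
concentration $c$. Simulations suggested that a first-order liquid-liquid
phase transition survives in a narrow range of pressures. We prove that
it survives for no $c>0$. The peaks of compressibility, thermal expansion
coefficient and specific heat grow at most as $\cN/(\ln\cN)^{3/2}$ in a
typical matrix, and at most as $\sqrt{\cN}/(\ln\cN)^{3/4}$ after
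averaging over matrices. We then consider any short-range lattice model
of a monolayer on a Gaussian random substrate. We show that the effect of
a boundary at distance $\ell$ on the density coupled to the substrate is
at most of order $(\ln\ell)^{-3/4}$. This improves the known general
bound $(\ln\ln\ell)^{-1/4}$, and the exponent $3/4$ is optimal in the
limit of weak disorder.

\end{abstract}

\maketitle

Experiments on supercooled water often rely on nanoconfinement to delay
crystallization, with the aim of approaching the hypothesized
liquid-liquid phase transition (LLPT) \cite{Poole}. The confining medium,
however, can change the behavior that one wants to observe. In a
hydrophobic porous material, for example, the thermal expansion peak is
much broader than in hydrophilic pores \cite{Zhang}. Strekalova et al.\
simulated a monolayer in a fixed matrix of hydrophobic nanoparticles and
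found that a concentration $c=2.4\%$ lowers the maxima of the
compressibility $K_T$, thermal expansion coefficient $\alpha_P$ and
specific heat $C_P$ by more than $90\%$ at high pressure $P$
\cite{Strekalova}. Their finite size analysis indicated that the LLPT
remains first order near $0.14$~GPa, between two critical points. Later
simulations in three dimensions showed that a random matrix weakens the
LLPT more than an ordered one \cite{Strekalova12}.

In two dimensions quenched disorder is expected to round first-order
transitions \cite{Imry}, and Aizenman and Wehr proved that the density
conjugate to the disorder has no jump \cite{AW}. The rate of rounding is
measured by the effect on this density of a boundary at distance $\ell$.
For general models with Gaussian disorder the best bound of which we are
aware is of order $(\ln\ln\ell)^{-1/4}$ \cite{DHP}. Faster rates have
been obtained by using monotonicity, for the random-field Ising model
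\cite{RFIM,DW} and very recently for the random-bond Potts model, where
the result of Su and Sun gives $(\ln\ln\ell)^{1/2}(\ln\ell)^{-3/4}$
\cite{SuSun}. These results do not decide the case of confined water. A
nanoparticle removes hydrogen bonds (HBs) but strengthens those in its
hydration shell. The two effects compete, so the cost of inserting it
could be the same in two liquids of different density.

Here we answer the question for the model of Ref.~\cite{Strekalova}, and
then obtain the same rate with no use of monotonicity. We consider a
periodic square array of $\cN$ cells. Each cell is, independently with
probability $\rho$, the center of a nanoparticle, a lattice disk that
extends $r$ cells from its center along each axis. Particles may overlap,
and cover on average a fraction $c$ of the cells. Each of the $N$
uncovered cells holds a water molecule with four bonding indices, which
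face the nearest-neighbor (n.n.) cells and take $q=6$ values. We regard
the indices as the vertices of a graph, with an edge $e$ for each pair of
facing indices and for each of the six pairs within a cell, i.e., eight
edges per cell. Let $I_e\equiv1$ if the two indices of $e$ are equal, and
$I_e\equiv0$ otherwise. In the liquid, enthalpy and volume are
\begin{equation}
H=H_0(V_0)-\sum_eJ_eI_e,\qquad V=V_0+v_{\rm HB}N_{\rm HB},
\label{model}
\end{equation}
where $N_{\rm HB}$ is the number of HBs, i.e., of equal facing indices.
We have $J_e=J-Pv_{\rm HB}$ between molecules and $J_e=J_\sigma>0$ within
a molecule. For hydration water, i.e., molecules n.n.\ to a particle, $J$
and $J_\sigma$ become $J^{\rm h}\geq J$ and
$J^{\rm h}_\sigma\geq J_\sigma$; Ref.~\cite{Strekalova} uses an increase
of $30\%$. It will not matter whether a strengthened HB requires one
hydration molecule or two. We give dummy indices to the covered cells,
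with $J_e=0$ on all their edges.

The term $H_0$ collects $PV_0$ and the isotropic interactions. In this
model the distances and the condition of liquid density are set by $V_0$
alone \cite{Coronas}. Hence, in the liquid, $V_0$ is independent of the
indices and adds a background that is unrelated to the LLPT. In what
follows $K_T$, $\alpha_P$ and $C_P$ (per molecule) denote the
contributions of the indices.

We fix $c_0<1$ and any compact region $\mathscr{D}$ of the $P$--$T$ plane
with $T>0$ and $P<J/v_{\rm HB}$. This is the range of the LLPT, which for
$T\to0$ starts at $J/v_{\rm HB}$, where the ground state loses its HBs.
We write $\langle\cdot\rangle$, $\Var$ and $\Cov$ for thermal averages,
variances and covariances, and $\E$ for the average over matrices. The
letter $C$ denotes positive constants that may depend on $r$, the
energies, $\mathscr{D}$ and $c_0$, but not on $\cN$ or $c$. For every
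$0<c\leq c_0$ we prove the following, with a number $p=p(c)>0$ defined
below.

(i) For $\cN\to\infty$ the HB volume and enthalpy per cell are continuous
in $\mathscr{D}$. Between two state points at distance $\delta\leq1/2$
they change by at most $Cp^{-1/2}|\ln\delta|^{-3/4}$. There is no volume
jump and no latent heat.

(ii) Apart from a set of matrices of probability at most
$Ce^{-\sqrt{\cN}/C}$,
\begin{equation}
\max_{\mathscr{D}}\,\{K_T,\,|\alpha_P|,\,C_P\}
\leq\frac{C\,\cN}{p\,(\ln\cN)^{3/2}}.
\label{single}
\end{equation}

(iii) The responses averaged over matrices satisfy
\begin{equation}
\max_{\mathscr{D}}\,\{\E K_T,\,\E|\alpha_P|,\,\E C_P\}
\leq\frac{C\sqrt{\cN}}{p\,(\ln\cN)^{3/4}}.
\label{average}
\end{equation}
For comparison, at a first-order transition of the pure monolayer the
maxima are proportional to $\cN$.

We use the random-cluster representation \cite{Grimmett}. With couplings
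$\beta_e\equiv J_e/k_BT\geq0$ and $a_e\equiv e^{\beta_e}-1$, the
partition function of the indices is
$Z=\sum_\omega q^{k(\omega)}\prod_ea_e^{\omega_e}$. Here each edge is
occupied ($\omega_e=1$) or empty ($\omega_e=0$), and $k(\omega)$ counts
the clusters. The normalized weights define a measure $\phi$, with
$\phi(\omega_e)=\langle I_e\rangle a_e/(1+a_e)$. We need three standard
facts about increasing functions of $\omega$. They are positively
correlated. Their averages increase when a coupling is raised or two
vertices are identified. If they depend only on a region $\Lambda$, their
averages lie between those for $\Lambda$ alone with free (f) and with
wired (w) boundary, the latter meaning that all boundary vertices are
identified. By the first fact, $F\equiv\ln Z$ obeys
\begin{equation}
\partial^2F/\partial\beta_e\partial\beta_{e'}=\Cov(I_e,I_{e'})\geq0.
\label{positive}
\end{equation}
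Let $M$ be the sum of $I_e$ over the edges with $J_e>0$. The responses
are given by the fluctuations of volume and enthalpy, so
Eq.~(\ref{positive}) implies
\begin{equation}
K_T,\ |\alpha_P|,\ C_P\leq C\,\Var M/N.
\label{response}
\end{equation}

We first find an arrangement of particles in which the two effects of a
hydrophobe cannot compensate. We group the cells into square blocks of
side $b\equiv8r+9$. The state of a block is the set of particle centers
in it, and different blocks are independent. In coordinates $(x_1,x_2)$
measured from the central cell, we call a block an \emph{open gate} if
its centers are exactly the cells with $|x_1|\leq r+1$ and
$r+1\leq|x_2|\leq2r+1$. These particles leave the row $x_2=0$ free and
cover the rest of the square $|x_1|,|x_2|\leq r+1$. A \emph{shut gate}
has one more particle, at the origin. All the water within its reach is
already hydration water. Therefore shutting the gate sets $a_e$ to zero
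on a set $G$ of edges and changes nothing else. If $J^{\rm h}=J$ and
$J_\sigma^{\rm h}=J_\sigma$, the same holds for a simpler gate, with no
particle when open and only the central one when shut.

We define $p$ as the smaller of the probabilities of an open and of a
shut gate. For the simpler gate $p\geq c/C$. For a block $x$, with all
other blocks fixed, let
\begin{equation}
g_x\equiv F_{\rm open}-F_{\rm shut}
=\int_0^1\frac{d\tau}{\tau}\sum_{e\in G}\phi_\tau(\omega_e),
\label{gate}
\end{equation}
where $\phi_\tau$ is the measure for the open gate with $a_e$ replaced by
$\tau a_e$ on $G$. Thus $0\leq g_x\leq C$, and the second and third facts
apply to $g_x$.

We next show that a gate detects any change in the surrounding water.
Let a system $+$ be obtained from a system $-$ by raising couplings or
identifying vertices outside the $3\times3$ blocks around $x$. We claim
that, for any state of $x$ and any edge $e$ of its central cell with
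$J_e>0$,
\begin{equation}
\langle I_e\rangle^+-\langle I_e\rangle^-\leq C\,(g_x^+-g_x^-).
\label{detect}
\end{equation}

To prove Eq.~(\ref{detect}), let
$d_e\equiv\phi^+(\omega_e)-\phi^-(\omega_e)$. The odds that an edge $e'$
is occupied are $a_{e'}\chi^\pm$, where $1/q\leq\chi^-\leq\chi^+\leq1$ do
not depend on $a_{e'}$. So
$d_{e'}=a_{e'}(\chi^+-\chi^-)/[(1+a_{e'}\chi^+)(1+a_{e'}\chi^-)]$. For
$e'\neq e$, conditioning on $\omega_{e'}=k$ gives
\begin{equation}
d_e=\sum_{k=0,1}\phi^-(\omega_{e'}=k)
\left[\phi^+(\omega_e|k)-\phi^-(\omega_e|k)\right]
+d_{e'}\left[\phi^+(\omega_e|1)-\phi^+(\omega_e|0)\right].
\end{equation}
The square brackets are nonnegative and independent of $a_{e'}$. These
two formulas show that replacing one coupling by any of the positive
values of the model reduces $d_e$ by at most a factor $C$. Removing the
particles centered in $x$ requires a bounded number of such replacements.
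It is therefore enough to bound $d_e$ when $x$ is \emph{clear}, i.e.,
contains no center.

Let $W$ be the square $|x_1|,|x_2|\leq3r+3$. Particles of other blocks do
not affect the couplings inside $W$. The couplings outside $W$ are the
same for a clear, open or shut block, and in all three cases the
outermost cells of $W$ are water. The occupied edges outside $W$
partition the outward indices of $W$ into connected classes. We call this
partition $\pi$, and write $z_{\rm clear}(\pi)$, $z_{\rm open}(\pi)$ and
$z_{\rm shut}(\pi)$ for the partition functions of $W$ with each class
identified to a point. Then $e^{g_x}=\phi_{\rm shut}(\gamma)$, with
$\gamma(\pi)\equiv z_{\rm open}(\pi)/z_{\rm shut}(\pi)$.

The function $\gamma$ increases \emph{strictly} when two classes merge.
To see this, join outward indices $i$ and $j$ of the two classes by an
auxiliary edge $e'$, so that merging amounts to occupying $e'$. By
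Eq.~(\ref{gate}) it suffices that, for $\tau>0$, $\omega_{e'}$ has
positive covariance with $\omega_{e^*}$, where $e^*\in G$ joins the left
and right indices of the central cell. The outermost cells of $W$ carry a
cycle that avoids the outward indices. We attach to it two paths, each
with distinct ends: one along the row $x_2=0$, through $e^*$, and one of
three edges with $e'$ in the middle. The resulting graph is 2-connected,
so it has a cycle through $e^*$ and $e'$, on which $i$ and $j$ are the
only outward indices. Now condition on all edges except $e^*$ and $e'$.
If exactly the rest of this cycle is occupied, the two edges have odds
ratio $q>1$. In every other case their covariance is nonnegative. Their
conditional means are increasing functions, hence positively correlated,
and so the total covariance is positive.

There are finitely many partitions and the couplings range over a compact
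set, so each merger raises $\gamma$ by at least $1/C$. For any function
$\psi(\pi)$ with $|\psi|\leq1$, both $C\gamma+\psi$ and $C\gamma-\psi$
are then increasing, which gives
\begin{equation}
|\phi^+_{\rm shut}(\psi)-\phi^-_{\rm shut}(\psi)|
\leq C\,(e^{g_x^+}-e^{g_x^-}).
\label{psi}
\end{equation}
Finally,
$\phi_{\rm clear}(\omega_e)=\phi_{\rm shut}(\psi_1)/\phi_{\rm shut}(\psi_2)$.
Here $\psi_2\equiv z_{\rm clear}/z_{\rm shut}$ lies between $1/C$ and
$C$, and $\psi_1$ is $\psi_2$ times the probability that $e$ is occupied
in the clear block given $\pi$. Equation~(\ref{psi}) for $\psi_1$ and
$\psi_2$ proves Eq.~(\ref{detect}).

We now bound the effect of a distant boundary on a gate. Let
$\Lambda_\ell(x)$ be the square of $(2\ell+1)^2$ blocks centered at $x$,
with $\ell\geq2$, and let $m(\ell)\equiv\E(g_x^{\rm w}-g_x^{\rm f})$ in
this square. It is nonincreasing in $\ell$, and we show that
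\begin{equation}
m(\ell)\leq Cp^{-1/2}(\ln\ell)^{-3/4}.
\label{mbound}
\end{equation}
We use a curve that is bent on many scales according to the local
disorder, a version of the polygon of Ding and Wirth \cite{DW}. Along
with the curve we generate a second sample of the disorder, independent
of the curve, and we evaluate the gain of free energy in that sample.

Let $n=16,64,256,\dots$ and $L\equiv2^{9n}$. Let $Q\equiv[-L/2,L/2)^2$ be
a square of sites, each site now standing for a block. For
$k=0,\dots,n-1$ we set $L_k\equiv8^{-k}L$ and $h_k\equiv L_k/\sqrt n$.
Starting from $y_0\equiv0$, we obtain the curve $y_{k+1}$ from $y_k$ as
follows. We divide $[-L/2,L/2)$ into intervals of length $L_k$. To each
interval we associate the \emph{patch} $\Gamma$ of sites with $x_1$ in
its middle half and $-h_k/4<x_2-y_k(x_1)\leq h_k/4$, and an independent
fair sign $s_\Gamma=\pm1$. We then add to $y_k$ the tent function that
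vanishes at the ends of the interval and equals $s_\Gamma h_k$ at its
midpoint. Let $A$ be the set of sites of $Q$ with $x_2\leq y_n(x_1)$, and
$B\equiv Q\setminus A$.

Over a patch the tent moves the curve by at least $h_k/2$, while all
later curves and patches stay within $\sum_{i>k}h_i\leq h_k/7$ of
$y_{k+1}$. Because $1/2-1/7>1/4$, the patches are disjoint, with
$\Gamma\subset A$ if $s_\Gamma=1$ and $\Gamma\subset B$ if $s_\Gamma=-1$.
They lie in $Q$ because $8h_0/7<L/2$. Each has $|\Gamma|=L_kh_k/4$ sites.
The slope of $y_n$ is a sum of $n$ independent terms $\pm2/\sqrt n$, so
its mean square is 4. Hence
\begin{equation}
\sum_\Gamma\sqrt{|\Gamma|}=\tfrac12Ln^{3/4},\qquad
|\Gamma|\geq L^{5/4},\qquad
\E\,(|\partial A|+|\partial B|)\leq CL,
\label{geometry}
\end{equation}
where $|\partial A|$ is the perimeter of $A$, and $\E$ includes the
average over signs.

The two samples $\eta$ and $\eta'$ are built patch by patch. For each
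patch we draw an independent triple $(s_\Gamma,\eta_\Gamma,\eta'_\Gamma)$.
We require that $\eta_\Gamma$ and $\eta'_\Gamma$ each have the original
law of the disorder, and that $s_\Gamma$ is independent of
$\eta'_\Gamma$. It may be correlated with $\eta_\Gamma$. Outside the
patches we draw $\eta=\eta'$ from the original law. Given all the signs,
$\eta'$ has the original product law, so it is independent of the curve.
Without conditioning, $\eta$ has this law too, because each step fills
unvisited sites, selected by the earlier steps, with a sample independent
of those steps.

Let $\eta^U$ be equal to $\eta$ on a set $U$ and to $\eta'$ elsewhere,
and consider, in $\Lambda_L(0)$,
\begin{equation}
X\equiv[F^{\rm w}(\eta^A)-F^{\rm w}(\eta')]
+[F^{\rm f}(\eta^B)-F^{\rm f}(\eta')].
\label{X}
\end{equation}
Our two samples will differ only by opening and shutting gates. If we
delete the edges that cross $\partial A$ or $\partial B$, each $F$
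changes by at most $C(|\partial A|+|\partial B|)$. After this deletion
$A$ and $B$ are decoupled, and $X$ equals
$F^{\rm f}(\eta)-F^{\rm f}(\eta')$. Before the deletion the latter
difference has mean zero. Thus
\begin{equation}
\E X\leq CL.
\label{cost}
\end{equation}

To choose the triples, we mark each block with $\zeta_x=1$ (open gate) or
$\zeta_x=-1$ (shut gate), each with probability $p$, and with $\zeta_x=0$
otherwise. The more frequent kind of gate is thinned by an independent
coin. For a given patch let $S\equiv\sum_{x\in\Gamma}\zeta_x$ and
$\theta\equiv4\sqrt{p|\Gamma|}$, and let $u$ be $S/\theta$ truncated to
$[-1,1]$; a truncated sum is also used in Ref.~\cite{SuSun}. Given
$s_\Gamma$, we draw $\eta_\Gamma$ with density $1+s_\Gamma u$ relative to
the original law. The average over $s_\Gamma$ restores that law. Once the
blocks with $\zeta_x=0$ and their states are fixed, the other marks are
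independent fair signs, of which $u$ is an odd increasing function. By
the theorems of Harris and Strassen \cite{Harris}, we can therefore
obtain $\eta_\Gamma$ from $\eta'_\Gamma$ by only opening gates when
$s_\Gamma=1$, and only shutting them when $s_\Gamma=-1$.

Within each bracket of Eq.~(\ref{X}) all couplings now move in the same
direction. By Eq.~(\ref{positive}), each bracket is at least the sum of
the changes produced by one patch at a time. Given the signs, such a
change has mean $\E(uF^{\rm w})$ if $s_\Gamma=1$ and $-\E(uF^{\rm f})$ if
$s_\Gamma=-1$, computed in the original law at fixed $\Gamma$. Since
$s_\Gamma$ is independent of the position of $\Gamma$, the patch
contributes $\frac12\E(uD)$, where $D\equiv F^{\rm w}-F^{\rm f}$.

Opening the gate $x$ increases $D$ by
$\Delta_x\equiv g^{\rm w}_x-g^{\rm f}_x\geq0$. The function
$u-S/\theta+S^3/3\theta^3$ is odd and increasing in $S$, so the Harris
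inequality gives
\begin{equation}
\E(uD)\geq\frac{\E(SD)}{\theta}-\frac{\E(S^3D)}{3\theta^3}
=\frac p\theta\sum_{x\in\Gamma}
\left[\E\Delta_x-\frac{\E(Y_x\Delta_x)}{3\theta^2}\right].
\label{cubic}
\end{equation}
Here we used $S^3=\sum_x\zeta_xY_x$, where
$Y_x\equiv(S-\zeta_x)^2+2\sum_{x'\in\Gamma\setminus x}\zeta_{x'}^2+1$
does not depend on block $x$. For $\ell=2L^{1/4}$ we have
$\Lambda_\ell(x)\subset\Lambda_L(0)\subset\Lambda_{2L}(x)$. Hence
$\E\Delta_x\geq m(2L)$, and $\Delta_x$ is at most its value in
$\Lambda_\ell(x)$, which depends on at most $\nu\equiv(2\ell+3)^2$
blocks. Given these blocks, the mean of $Y_x$ is at most
$\nu^2+6p|\Gamma|$. This is at most $7p|\Gamma|$ if $L^{1/4}\geq C/p$,
and then
$\E(uD)\geq\frac14\sqrt{p|\Gamma|}\,[m(2L)-\frac7{48}m(\ell)]$. Summing
over patches and using Eqs.~(\ref{geometry}) and (\ref{cost}), we find
\begin{equation}
m(2L)\leq\tfrac14\,m(2L^{1/4})+Cp^{-1/2}n^{-3/4}.
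\label{recursion}
\end{equation}
If $L^{1/4}<C/p$ this inequality is trivial, because $m\leq C$ and
$p^{1/2}n^{3/4}\leq C$. Replacing $L$ by $L^{1/4}$ replaces $n$ by $n/4$.
Since $4^{3/4}/4<1$, iteration gives $n^{3/4}m(2L)\leq Cp^{-1/2}$, and
Eq.~(\ref{mbound}) follows for all $\ell$ by monotonicity.

We can now prove (i). The positive couplings are of four kinds (two for
the simpler gate), and all the above holds uniformly when their values
$\beta$ range over a small neighborhood of those reached in
$\mathscr{D}$. Let $M'$ be the part of $M$ due to one kind. By
translation invariance, $\E\langle M'\rangle/\cN$ is a sum over the edges
of the central cell of a block $x$. It lies between its free and wired
values in $\Lambda_\ell(x)$. These differ by at most $Cm(\ell)$, by
Eq.~(\ref{detect}), and their derivatives with respect to $\beta$ are at
most $C\ell^2$. Taking $\ell=\lceil\delta^{-1/3}\rceil$ we obtain
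\begin{equation}
|\E\langle M'\rangle_\beta-\E\langle M'\rangle_{\beta'}|
\leq C\cN p^{-1/2}|\ln\delta|^{-3/4}
\label{modulus}
\end{equation}
whenever $|\beta-\beta'|\leq2\delta$ and $\cN^{-1/8}\leq\delta\leq1/2$.
The $\langle M'\rangle$ are the derivatives of the convex function
$F(\beta)$. Therefore the thermodynamic limit of $F/\cN$, which is the
same for almost every matrix, is differentiable, and its derivatives have
the same modulus of continuity. This is (i).

To prove (ii), we note that adding or removing a particle changes $F$ by
at most $C$. By the bounded differences inequality \cite{BLM},
$|F-\E F|>\cN^{3/4}$ has probability at most $2e^{-\sqrt\cN/C}$. We apply
this on a grid of couplings of mesh $1/\cN$ and use
$|\partial F/\partial\beta|\leq8\cN$. Outside a set of probability
$Ce^{-\sqrt\cN/C}$, we then have $|F-\E F|\leq C\cN^{3/4}$ for all
$\beta$ at once, and likewise $N\geq\cN/C$. Let
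$\varepsilon\equiv p^{-1/2}(\ln\cN)^{-3/4}$, $\delta\equiv\cN^{-1/8}$ and
$\overline M\equiv\E\langle M\rangle$. Shifting all positive couplings by
$\pm\delta$ and using Eq.~(\ref{modulus}),
\begin{equation}
\ln\langle e^{\pm\delta(M-\overline M)}\rangle
=F(\beta\pm\delta)-F(\beta)\mp\delta\overline M
\leq C\delta\cN\varepsilon.
\end{equation}
So $|M-\overline M|$, which never exceeds $8\cN$, exceeds
$(C+1)\cN\varepsilon$ with thermal probability at most
$2e^{-\delta\cN\varepsilon}$. Hence
\begin{equation}
\Var M\leq\langle(M-\overline M)^2\rangle\leq C\cN^2\varepsilon^2,
\label{variance}
\end{equation}
and Eq.~(\ref{response}) gives (ii).

For (iii) we use an idea of Chayes et al.\ \cite{CCFS}, that a change of
the control parameter can be imitated by a fluctuation of the disorder.
We apply Eq.~(\ref{detect}) to an infinitesimal increase of the coupling
of an edge $e'$ outside the $3\times3$ blocks, and get
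$\Cov(I_e,I_{e'})\leq
C[\langle I_{e'}\rangle_{\rm open}-\langle I_{e'}\rangle_{\rm shut}]$.
The number of remaining edges is bounded, so translation invariance gives
\begin{equation}
\E\,\Var M\leq C\cN(1+\mu),\qquad
\mu\equiv\E[\langle M\rangle_{\rm open}-\langle M\rangle_{\rm shut}]\geq0.
\end{equation}
Let $S$ now be the sum of the marks of all
$n_b\equiv\lfloor\sqrt\cN/b\rfloor^2$ blocks. By the Cauchy-Schwarz
inequality and Eq.~(\ref{variance}),
\begin{equation}
p\,n_b\,\mu=\E[S(\langle M\rangle-\overline M)]
\leq C\sqrt{p\,n_b}\;\cN\varepsilon.
\end{equation}
Thus $\mu\leq C\varepsilon\sqrt{\cN/p}$, which proves (iii). The
exceptional matrices are negligible in both averages, because $M\leq8N$.

Our proof has used the positivity of the couplings, which more detailed
models of water need not share. We therefore repeat the analysis for an
\emph{arbitrary} model on the square lattice with bounded,
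translation-invariant interactions of finite range. Let $O_x$, with
$|O_x|\leq1$, be the translates of any local observable, e.g., the volume
of cell $x$. A random substrate adds the energy
$-\sum_x(t+\lambda\eta_x)O_x$, where the $\eta_x$ are independent
standard Gaussians and $0<\lambda\leq1$. We now set $F\equiv k_BT\ln Z$,
with the sum over the states of each site normalized to one. Let $f(t)$
be the limit of $\E F$ per site, and $\overline O_\Gamma$ the thermal
average of $|\Gamma|^{-1}\sum_{x\in\Gamma}O_x$.

(iv) The function $f$ is differentiable. For $0<\delta\leq1/2$, and for a
square $\Lambda$ of side $\ell\geq2$,
\begin{equation}
f'(t+\delta)-f'(t-\delta)\leq\frac{C}{\lambda|\ln\delta|^{3/4}},\qquad
\E\sup|\overline O_\Lambda-f'(t)|\leq\frac{C}{\lambda(\ln\ell)^{3/4}}.
\label{general}
\end{equation}
The supremum is over all boundary conditions. Here $C$ depends on the
strength and range of the interactions, the range of $O_x$ and a bound on
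$|t|$, but not on $T$ or $\lambda$.

To prove (iv), let $f'$ denote for now the right derivative, and let
$\Omega(\delta)\equiv f'(t+\delta)-f'(t-\delta)\leq2$. We write
$\|\cdot\|$ for the root mean square over the disorder. For a set
$\Gamma$ bounded by a single closed curve, at any field $t'$ with
$|t'-t|\leq\delta/2$,
\begin{equation}
\big\|\sup|\overline O_\Gamma-f'(t)|\,\big\|
\leq\Omega(\delta)+C\delta^{-1}\sqrt{|\partial\Gamma|/|\Gamma|}.
\label{local}
\end{equation}
Indeed, by convexity $\overline O_\Gamma$ lies between the difference
quotients of $F/|\Gamma|$ for shifts $\pm\delta/2$ of the field in
$\Gamma$. The corresponding quotients of $f$ are within $\Omega(\delta)$
of $f'(t)$, so it remains to compare $F$ with $|\Gamma|f$. Deleting the
interactions with the outside changes $F$, for all boundary conditions at
once, by at most a quantity of norm $C|\partial\Gamma|$. What is left has
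variance at most $|\Gamma|$, by the Gaussian Poincar\'e inequality
\cite{BLM}. To find its mean we cut $\Gamma$ along a grid of mesh
$w\simeq\sqrt{|\Gamma|/|\partial\Gamma|}$. Each complete square
contributes $w^2f+O(w)$, as one sees by tiling the plane with it, and the
incomplete ones contain at most $Cw|\partial\Gamma|$ sites. The total
error is at most $C\sqrt{|\Gamma||\partial\Gamma|}$, which gives
Eq.~(\ref{local}).

We use the same curve and patches with new triples. We draw
$\eta'_\Gamma$ and $s_\Gamma$ independently, and set
$\xi'\equiv|\Gamma|^{-1/2}\sum_{x\in\Gamma}\eta'_x$ and $\kappa\equiv1/8$.
Let $\xi$ be the increasing function of $\xi'+\kappa s_\Gamma$ that has a
standard Gaussian law, and let
$\eta_x\equiv\eta'_x+(\xi-\xi')/\sqrt{|\Gamma|}$ on $\Gamma$. Then
$\eta_\Gamma$ has the original law. The density of $\xi'+\kappa s_\Gamma$
relative to a standard Gaussian has second moment $\cosh\kappa^2$, so its
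relative entropy is at most $\ln\cosh\kappa^2\leq\kappa^4/2$. Talagrand's
inequality \cite{Talagrand} gives
\begin{equation}
\xi-\xi'=\kappa s_\Gamma+R_\Gamma,\qquad
\E R_\Gamma=0,\qquad\|R_\Gamma\|\leq\kappa^2.
\label{shift}
\end{equation}

In Eq.~(\ref{X}) we replace the wired and free systems by a large
periodic system at fields $t+2/L$ and $t-2/L$, respectively.
Equation~(\ref{cost}) still holds. Given the signs, the law of
$\eta_\Gamma$ is at most twice the Gaussian law, so each deleted
interaction has mean size at most $C$. After the deletion, resetting the
fields in $A$ and $B$ to $t$ costs at most $CL$. On the other hand, $F$
is convex in $\eta$, so
\begin{equation}
X\geq\lambda\sum_\Gamma\sqrt{|\Gamma|}\,
(\kappa s_\Gamma+R_\Gamma)\,\overline O_\Gamma,
\label{convex}
\end{equation}
with $\overline O_\Gamma$ evaluated in the sample $\eta'$ at field
$t+2s_\Gamma/L$.

The sample $\eta'$, the sign $s_\Gamma$ and the position of $\Gamma$ are
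independent. By translation invariance and convexity,
$\E(s_\Gamma\overline O_\Gamma)$ is then at least $\Omega(1/L)/2$ in the
limit of a large periodic system. In the term with $R_\Gamma$ we may
subtract $f'(t)$ from $\overline O_\Gamma$, because $\E R_\Gamma=0$.
Since $\overline O_\Gamma$ is an average over boundary conditions on
$\Gamma$, we can use Eq.~(\ref{local}) with $\delta=L^{-1/4}$. A patch
has $|\partial\Gamma|/|\Gamma|\leq CnL^{-2/3}$, so the last term of
Eq.~(\ref{local}) is at most $C\sqrt n\,L^{-1/12}\leq Cn^{-3/4}$.
Equations~(\ref{geometry}), (\ref{cost}), (\ref{shift}) and
(\ref{convex}) now give
\begin{equation}
\tfrac12\lambda Ln^{3/4}\left[\tfrac12\kappa\,\Omega(1/L)
-\kappa^2\,\Omega(L^{-1/4})-Cn^{-3/4}\right]\leq CL,
\end{equation}
that is,
$\Omega(1/L)\leq\frac14\Omega(L^{-1/4})+C\lambda^{-1}n^{-3/4}$. This is
the recursion~(\ref{recursion}), and it yields the first bound in
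Eq.~(\ref{general}), hence also differentiability. The second bound
follows from Eq.~(\ref{local}) with $\delta=\ell^{-1/4}/2$. If $O_x$ and
$\eta_x$ have several components, we treat one at a time and keep the
others equal in $\eta$ and $\eta'$. This completes the proof of (iv).

Both proofs express the same mechanism. An interface between two liquids
can bend on $n\sim\ln L$ scales at a total cost proportional to $L$. By
leaving each patch on the side that it favors, it gains a free energy
proportional to $Ln^{3/4}$ times the difference between the two liquids.
Coexistence on the scale $L$ is possible only if this difference is at
most of order $n^{-3/4}$. Gates ensure that the matrix always couples to
the difference, whatever the strength of the hydration shell.

Compared with previous theory, (iv) replaces the rate
$(\ln\ln\ell)^{-1/4}$ of Ref.~\cite{DHP} by $(\ln\ell)^{-3/4}$ for
translation-invariant models of finite range. Boundary effects are thus
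small beyond the length $\exp(C\lambda^{-4/3})$. For the random-field
Potts model this is, for the spatially averaged magnetization, the upper
bound that Ding and Wirth left open \cite{DW}. No larger exponent is
possible in Eq.~(\ref{general}), because in the random-field Ising model
at $T\to0$ the boundary controls the magnetization up to the length
$\exp(\lambda^{-4/3}/C)$ \cite{DW}. For two-valued random bonds each bond
is a gate, and Eq.~(\ref{mbound}) removes the factor $(\ln\ln\ell)^{1/2}$
from the rate of Ref.~\cite{SuSun} at fixed disorder.

For water, our results extend the suppression of fluctuations seen in
Ref.~\cite{Strekalova} to every concentration and to the whole LLPT line.
Relative to a first-order peak, the reduction tends to $100\%$ as $\cN$
grows. For independently placed particles, the linear growth of
$K_T^{\rm max}$ reported at $0.14$~GPa must therefore stop at larger
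sizes. The same holds for the signal in the Binder cumulant
$U\equiv1-\langle V^4\rangle/3\langle V^2\rangle^2$. In the liquid
$0\leq2/3-U\leq C\,\Var V/N^2$, so by Eq.~(\ref{variance}) the minimum of
$U$ tends to $2/3$ wherever the background has $\Var V_0=o(N^2)$. For
particles that do not strengthen the HBs we have $p\geq c/C$, and any
prescribed reduction is reached once $\ln\cN$ exceeds a constant times
$c^{-2/3}$.

Our constants are not optimized, and for $J^{\rm h}>J$ the probability
$p$ is very small. The bounds therefore do not predict the percentages
measured at $\cN=1.6\times10^5$. In that case our gate also uses
overlapping particles, so matrices of mutually excluding particles are
not covered. We do not claim that (ii) and (iii) are sharp at fixed $c$;
numerical work on the random-bond Potts model \cite{Cardy} suggests a
much slower growth.

In conclusion, a random matrix of hydrophobic nanoparticles at any
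concentration removes the volume jump and the latent heat of the LLPT in
the model monolayer. The matrix-averaged $K_T$, $\alpha_P$ and $C_P$ grow
more slowly than the square root of the number of molecules. For a
Gaussian substrate, rounding at the rate $(\ln\ell)^{-3/4}$ or faster
holds for every short-range lattice model of the monolayer.

\begin{thebibliography}{99}

\bibitem{Poole}
P.~H.~Poole et al., Nature {\bf 360}, 324 (1992).

\bibitem{Zhang}
Y.~Zhang et al., J. Phys. Chem. B {\bf 113}, 5007 (2009).

\bibitem{Strekalova}
E.~G.~Strekalova, M.~G.~Mazza, H.~E.~Stanley, and G.~Franzese,
Phys. Rev. Lett. {\bf 106}, 145701 (2011); arXiv:1010.0693.

\bibitem{Strekalova12}
E.~G.~Strekalova et al., Phys. Rev. Lett. {\bf 109}, 105701 (2012);
arXiv:1107.1926.

\bibitem{Imry}
Y.~Imry and S.-K.~Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).
Y.~Imry and M.~Wortis, Phys. Rev. B {\bf 19}, 3580 (1979).
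K.~Hui and A.~N.~Berker, Phys. Rev. Lett. {\bf 62}, 2507 (1989).

\bibitem{AW}
M.~Aizenman and J.~Wehr, Phys. Rev. Lett. {\bf 62}, 2503 (1989);
Commun. Math. Phys. {\bf 130}, 489 (1990).

\bibitem{DHP}
P.~Dario, M.~Harel, and R.~Peled, arXiv:2101.01711, Theorem 1. That
theorem also covers models without translation invariance.

\bibitem{RFIM}
J.~Ding and J.~Xia, Invent. Math. {\bf 224}, 999 (2021).
M.~Aizenman, M.~Harel, and R.~Peled, J. Stat. Phys. {\bf 180}, 304 (2020).

\bibitem{DW}
J.~Ding and M.~Wirth, Duke Math. J. {\bf 172}, 1781 (2023);
arXiv:2011.08768. They trace the exponent $3/4$ to the matching theorem
of T.~Leighton and P.~Shor, Combinatorica {\bf 9}, 161 (1989).

\bibitem{SuSun}
Z.-Y.~Su and X.~Sun, arXiv:2612.07742, Theorem 3.1. They also prove a
matching lower bound on the rounding length at weak self-dual disorder.

\bibitem{Coronas}
L.~E.~Coronas et al., arXiv:2004.03646, Sec.~3.

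\bibitem{Grimmett}
C.~M.~Fortuin and P.~W.~Kasteleyn, Physica {\bf 57}, 536 (1972).
G.~Grimmett, {\it The Random-Cluster Model} (Springer, Berlin, 2006),
Chaps.~1, 3 and 4.

\bibitem{Harris}
Increasing functions of independent variables are positively correlated:
T.~E.~Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13 (1960).
If every increasing function has a mean in one law at least as large as
in another, the two laws have an ordered coupling:
V.~Strassen, Ann. Math. Stat. {\bf 36}, 423 (1965).

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, {\it Concentration Inequalities}
(Oxford University Press, Oxford, 2013). If each of $\cN$ independent
variables can change $F$ by at most $C$, then $|F-\E F|>y$ has
probability at most $2\exp(-2y^2/\cN C^2)$. A function of independent
standard Gaussians has variance at most $\E|\nabla F|^2$.

\bibitem{CCFS}
J.~T.~Chayes, L.~Chayes, D.~S.~Fisher, and T.~Spencer,
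Phys. Rev. Lett. {\bf 57}, 2999 (1986).

\bibitem{Talagrand}
M.~Talagrand, Geom. Funct. Anal. {\bf 6}, 587 (1996). The increasing map
from a law on the line to the standard Gaussian has mean square
displacement at most twice the entropy of that law relative to the
Gaussian.

\bibitem{Cardy}
J.~Cardy and J.~L.~Jacobsen, Phys. Rev. Lett. {\bf 79}, 4063 (1997).

\end{thebibliography}
\end{document}
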